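\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lr}{\longleftrightarrow}
\newcommand{\lrw}{\stackrel{\omega}{\longleftrightarrow}}
\newcommand{\aro}{\mathtt{Around}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the phase transition for the two-dimensional
random field Ising model at the critical temperature}
\author{Claude}
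\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the two-dimensional Ising model at $T_c$ in a box of size $N$, with an
i.i.d.\ Gaussian external field of variance $\eps^2$. Ding, Huang and Xia proved
that the boundary influence is essentially unaffected by the field when
$\eps\ll N^{-7/8}$, and that it equals $N^{-1/8}e^{-\Theta(\eps^{8/7}N)}$ when
$\eps\gg N^{-7/8}$. We give a short proof of both statements, with better bounds
on the exceptional probabilities. The Aizenman--Burchard fractality theorem is
replaced by a telescoping inequality along one circuit. The chaos expansion of
crossing probabilities and the percolation of good boxes are replaced by a
second moment computation and convexity.
\end{abstract}

\section{Introduction}

For $N\ge1$ let $\Lambda_N=[-N,N]^2\cap\Z^2$ and
$\partial\Lambda_N=\Lambda_N\setminus\Lambda_{N-1}$, and let $o$ be the origin.
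Throughout, the inverse temperature is the critical one,
$\beta=1/T_c=\frac12\log(1+\sqrt2)$. For an external field $g$, let
$\langle\cdot\rangle^\pm_{\Lambda_N,g}$ be the expectation over spin
configurations $\sigma\in\{-1,1\}^{\Lambda_N}$ with $\sigma\equiv\pm1$ on
$\partial\Lambda_N$ and with weights
\[
 \exp\Big(\beta\sum_{u\sim v}\sigma_u\sigma_v
 +\beta\sum_{v\in\Lambda_{N-1}}g_v\sigma_v\Big).
\]
In the random field Ising model (RFIM) we take $g=\eps h$, where the $h_v$ are
independent standard Gaussian variables with law $\P$ and expectation $\E$. The
quenched and averaged \textbf{boundary influences} are
\[
 \bm_N=\frac12\Big(\langle\sigma_o\rangle^+_{\Lambda_N,\eps h}
 -\langle\sigma_o\rangle^-_{\Lambda_N,\eps h}\Big)
 \qquad\text{and}\qquad m(N,\eps)=\E\,\bm_N .
\]
Without disorder, $m(N,0)$ is of order $N^{-1/8}$. We prove the following two
theorems.

\begin{thm}\label{thm:main}
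For every $\eps_0>0$ there is $c=c(\eps_0)>0$ such that, for all $N\ge1$ and
$0<\eps\le\eps_0$,
\begin{equation}\label{eq:main}
 cN^{-\frac18}\exp\big(-c^{-1}\eps^{\frac87}N\big)\le m(N,\eps)\le
 c^{-1}N^{-\frac18}\exp\big(-c\,\eps^{\frac87}N\big).
\end{equation}
Moreover, $\bm_N$ satisfies the same two bounds with $\P$-probability at least
$1-2\exp(-c\,\eps^{8/7}N)$.
\end{thm}

\begin{thm}\label{thm:small}
There is an absolute constant $c>0$ such that, whenever
$0<\lambda:=\eps N^{7/8}\le c$,
\[
 (1-c^{-1}\lambda)\,m(N,0)\le m(N,\eps)\le m(N,0).
\]
Moreover, for each $\theta\in(0,1)$ we have
$(1-\theta)\,m(N,0)\le\bm_N\le m(N,0)$ with $\P$-probability at least
$1-c^{-1}\exp(-c\theta/\lambda)$.
\end{thm}

These are the primary results of Ding, Huang and Xia
\cite[Theorems 1.1 and 1.2]{DHX}. There the exceptional probabilities are of
order $\exp(-c(\eps^{8/7}N)^{1/10})$ and $\exp(-c\lambda^{-1/2})$, respectively.
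The condition $\eps\le\eps_0$ is not written in \cite{DHX}, whose subject is
weak disorder. Remark~\ref{rmk:large} shows that the upper bounds are false
without it and that the lower bounds of \cite{DHX} do not need it. We do not
treat the separate result of \cite{DHX} on $T<T_c$.

\subsection{Previous works}

Aizenman and Wehr \cite{AW} confirmed the prediction of Imry and Ma \cite{IM}
that any fixed $\eps>0$ destroys long-range order in two dimensions. Aizenman
and Peled \cite{AP} obtained a power law for the boundary influence. Exponential
decay was proved by Ding and Xia \cite{DX} and by Aizenman, Harel and Peled
\cite{AHP}, in both cases through the theorem of Aizenman and Burchard \cite{AB}
on the dimension of random curves.

At $T_c$, the scale $\eps\asymp N^{-7/8}$ appears in the scaling limits
constructed by Caravenna, Sun and Zygouras \cite{CSZ} and by Bowditch and Sun
\cite{BS}. The work closest to ours is \cite{DHX}, which contains the only
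earlier proof of the two theorems that we know of. It has three long parts: a
fractality estimate based on \cite{AB}; a Russo--Seymour--Welsh (RSW) estimate
with disorder, obtained from a chaos expansion, an analysis of pivotal clusters
and a BK-type inequality; and percolation estimates for good boxes at several
scales. Later works on this regime study total variation distances \cite{HHX}
and scaling limits of interfaces \cite{HPX}.

\subsection{Proof ingredients}

We keep the general framework of \cite{AHP,DHX}: disagreement percolation for
two independent copies of the model, the inequality of Ding, Song and Sun
\cite{DSS}, the Aizenman--Wehr bound, gluing by circuits, and a finite-size
criterion. Our proof of the RSW estimate \emph{without} disorder is a condensed
variant of that in \cite[Section 4.1 and Appendix A]{DHX}. All that we need from
\cite{AHP,DHX} is proved below. The three long parts just listed are replaced by
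two arguments.

\begin{itemize}
\item \emph{Telescoping along a circuit} (Lemma~\ref{lem:telescope}). Let
$r\asymp\eps^{-8/7}$ and $n\gg r$. The Aizenman--Wehr bound says roughly that
disagreements coming from distance $n$ reach a given box of size $r$ with
probability $O(r/n)$. So they reach $O(1)$ of the boxes along a circuit of size
$n$, and this just fails to give a finite-size criterion. We observe that each
such box passes on an influence of at most $(r/n)^\eta$, for some $\eta>0$,
whatever the field and the other spins on the circuit. This supplies the missing
factor. The lemma refines the bound on the surface tension by the number of
disagreements on a separating set \cite{AP,AHP}. Changing a boundary condition
piece by piece is a familiar device in the theory of mixing conditions; see,
e.g., \cite{MOS}. A related comparison with arbitrary pinned spins, which we do
not use, appears in \cite{OAI}.

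\item \emph{Overlaps and convexity} (Proposition~\ref{prop:stable}). The second
moment of a partition function restricted to an event is controlled by the
overlaps between replicas. These are small when $\eps\ll n^{-7/8}$, so the
geometry of the event plays no role. The logarithm of the restricted partition
function is convex in $h$, which turns the second moment bound into bounds on
negative moments. With negative moments, H\"older's inequality does the work of
the good boxes. That convex functions of a Gaussian vector have light lower
tails is due to Paouris and Valettas \cite{PV}; see \cite{Chen,LX} for uses in
disordered systems. We need only an elementary version of their inequality.
\end{itemize}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:outline} derives
both theorems from five statements. The first of these is proved in
Section~\ref{sec:rsw}, and the other four in Section~\ref{sec:ingredients}.

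\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The letters $c,C$ denote positive constants that may change from one occurrence
to the next. Distances are taken in the norm $\|\cdot\|=\|\cdot\|_\infty$, and
$\Lambda_n(x)=x+\Lambda_n$. Subsets of $\Z^2$ are identified with their induced
subgraphs. For a rectangle $R$, we write $\partial R$ for its inner vertex
boundary and $R^\circ=R\setminus\partial R$. For a finite graph $G$ and a vertex
set $A$, the graph $G/A$ is obtained by contracting $A$ to one vertex. The Ising
expectation on $G$ with field $g$ and with spins fixed to $\xi$ on $B$ is
$\langle\cdot\rangle^{B,\xi}_{G,g}$. We omit $B$ when it is the boundary of a
rectangle $G$.

\subsection{FK-Ising model}

Let $\phi_G$ be the critical FK-Ising measure on $G$ with free boundary
condition, and let $\phi^{\rm w}_R$ be the wired measure on a rectangle $R$. We
write $\lrw$ for connection by open edges. For disjoint vertex sets $A,B$ of a
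finite $G\subset\Z^2$, put
\[
 q(A,B)=\phi_{(G/A)/B}(A\lrw B).
\]
We use two results of Duminil-Copin, Hongler and Nolin
\cite[Theorem 1 and Lemma 26]{DHN}. The first is that crossing probabilities of
rectangles with bounded aspect ratio are bounded away from $0$ and $1$,
uniformly in the size and in the boundary condition. The second is that
\begin{equation}\label{eq:onearm}
 cn^{-1/8}\le m(n,0)=\phi^{\rm w}_{\Lambda_n}(o\lrw\partial\Lambda_n)\le Cn^{-1/8}.
\end{equation}

We record three standard consequences. Let $s\ge1$, let $R$ be a rectangle with
sides at most $50s$, and let $R'$ be its $s$-neighborhood. Under any boundary
condition, a dual circuit separates $R$ from $\partial R'$ with probability at
least $c$. Hence
\begin{equation}\label{eq:annulus}
 q(R,\partial R')\le1-c\qquad\text{and}\qquad
 \phi^{\rm w}_{R'}(R\lrw\partial R')\le1-c .
\end{equation}
Using dual circuits in dyadic annuli, we find $\eta\in(0,\frac12)$ such that
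\begin{equation}\label{eq:eta}
 q(A,B)\le(r/n)^\eta\qquad\text{if }n\ge2r\ge2,\quad A\subset\Lambda_r(x),\quad
 B\cap\Lambda_{n-1}(x)=\emptyset .
\end{equation}
Finally,
\begin{equation}\label{eq:twopoint}
 \phi_{R'}(u\lrw v)\ge cs^{-1/4}\qquad\text{for }u,v\in R\text{ with }\|u-v\|\ge3s .
\end{equation}
Indeed, with probability at least $c$ there is an open circuit in $\Lambda_s(u)$
around $\Lambda_{s/2}(u)$, and $u$ is joined to the outermost such circuit with
conditional probability at least $m(s,0)$. The same holds for $v$. An open path
from $\Lambda_{s/2}(u)$ to $\Lambda_{s/2}(v)$ exists with probability at least
$c$, and the FKG inequality combines the three events.

\subsection{Correlation inequalities}

Besides the FKG and Griffiths inequalities, we use the following three
inequalities for ferromagnetic Ising models on finite graphs.

\begin{enumerate}
\item (Ding, Song and Sun \cite[Theorem 1.1]{DSS}.) For a vertex $a\notin B$ and
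any field $g$ with values in $[-\infty,\infty]$ off $B$,
\begin{equation}\label{eq:DSS}
 \tfrac12\big(\langle\sigma_a\rangle^{B,+}_{G,g}
 -\langle\sigma_a\rangle^{B,-}_{G,g}\big)\le\langle\sigma_a\rangle^{B,+}_{G,0}.
\end{equation}
An infinite field freezes a spin. The right side is the FK probability that $a$
is connected to the wired set $B$. In particular, $\bm_N\le m(N,0)$ for every $h$.

\item (Newman \cite{New}.) With zero field and free boundary condition,
$\langle\sigma_{v_1}\cdots\sigma_{v_{2j}}\rangle$ is at most the sum, over all
pairings of $\{1,\dots,2j\}$, of the products of the corresponding two-point
functions. The $v_i$ need not be distinct.

\item (Ginibre \cite{Gin}.) For every boundary condition $\xi$,
\begin{equation}\label{eq:ginibre}
 \big|\langle\sigma_{v_1}\cdots\sigma_{v_k}\rangle^{B,\xi}_{G,0}\big|
 \le\langle\sigma_{v_1}\cdots\sigma_{v_k}\rangle^{B,+}_{G,0}.
\end{equation}
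\end{enumerate}

The exponent $7/8$ comes from the next lemma. Bounds of this type are also the
basis of \cite{CSZ}.

\begin{lem}\label{lem:overlap}
Let $\sigma,\sigma'$ be independent with law $\langle\cdot\rangle^+_{\Lambda_n,0}$,
write $\langle\cdot\rangle$ for their joint expectation, and let
$Q=\sum_{v\in\Lambda_{n-1}}\sigma_v\sigma'_v$. For all $k\ge1$,
\[
 0\le\langle Q^k\rangle\le k!\,(Cn^{7/4})^k,\qquad
 0\le\langle\sigma_o\sigma'_oQ^k\rangle\le m(n,0)^2\,k!\,(Cn^{7/4})^k .
\]
\end{lem}

\begin{proof}
All sums are over $\Lambda_{n-1}$. The two quantities equal
$\sum_{v_1,\dots,v_k}\langle\sigma_{v_1}\cdots\sigma_{v_k}\rangle^2$ and
$\sum_{v_1,\dots,v_k}\langle\sigma_o\sigma_{v_1}\cdots\sigma_{v_k}\rangle^2$.
Let $d_u$ be the distance from $u$ to $\partial\Lambda_n$. Impose plus spins on
the boundaries of non-overlapping boxes around $u$ and $v$. Griffiths'
inequality and \eqref{eq:onearm} give
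\[
 \langle\sigma_u\rangle^2\le Cd_u^{-1/4},\qquad
 \langle\sigma_u\sigma_v\rangle^2\le
 C\big(d_u^{-1/2}+d_v^{-1/2}+(1+\|u-v\|)^{-1/2}\big).
\]
Summing, we obtain
\begin{equation}\label{eq:sums}
 \sum_v\langle\sigma_v\rangle^2\le Cn^{7/4},\qquad
 \sum_{u,v}\langle\sigma_u\sigma_v\rangle^2\le Cn^{7/2},\qquad
 \sum_v\langle\sigma_o\sigma_v\rangle^2\le Cn^{3/2}\le C\,m(n,0)^2n^{7/4}.
\end{equation}
Contract $\partial\Lambda_n$ to a vertex $b$. The plus expectation of a product
of spins equals its free expectation, after adding the factor $\sigma_b$ if the
number of spins is odd. So Newman's inequality bounds each of our two
correlation functions by a sum over the pairings of at most $k+2$ points. There
are at most $\sqrt{(k+2)!}\le\sqrt{6^kk!}$ such pairings. By \eqref{eq:sums},
the squared $\ell^2$-norm in $(v_1,\dots,v_k)$ of each term is at most
$(Cn^{7/4})^k$, with an extra factor $m(n,0)^2$ when $o$ is present. The
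triangle inequality in $\ell^2$ completes the proof.
\end{proof}

\subsection{The extended model and disagreement percolation}

This subsection follows \cite{AHP}. The vertices and edges of $G$ are called
\textbf{sites}, and a vertex is adjacent to the edges containing it. An extended
configuration has $\sigma_v\in\{-1,1\}$ on vertices and $\sigma_e\in\{-1,0,1\}$
on edges. Its weight is
\[
 e^{\beta\sum_vg_v\sigma_v}\prod_e\prod_{v\in e}w(\sigma_v,\sigma_e),\qquad
 w(a,a)=1,\quad w(a,0)=(e^{2\beta}-1)^{-1/2},\quad w(a,-a)=0 .
\]
Summing over the edge values gives the Ising weight up to a constant factor.
This is the Edwards--Sokal coupling, with FK configuration
$\omega_e=|\sigma_e|$. The measure is a Markov field on the sites. It satisfies
the FKG lattice condition, because $w(1,b)w(-1,b')\neq0$ forces $b\ge b'$. So it
has the FKG property, also after conditioning on the values at any set of sites.

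Let $P^{B,\xi/\xi'}_{G,g}$ be the law of two independent extended configurations
$(\sigma,\sigma')$ in the same field $g$, with boundary conditions $\xi$ and
$\xi'$ on the vertex set $B$. Put
\[
 \cD=\{x:\sigma_x>\sigma'_x\},\qquad\cD'=\{x:\sigma_x<\sigma'_x\}.
\]
No site of $\cD$ is adjacent to a site of $\cD'$. A \textbf{cluster} is a
connected component of $\cD$ or of $\cD'$. We write $A\lr B$ if a path of sites
in $\cD$ joins $A$ to $B$. An event is called increasing if it is increasing in
$\sigma$ and decreasing in $\sigma'$; the event $\{A\lr B\}$ is an example. The
lattice condition survives reversing the order and taking products. This gives
the first two of the following properties.

\begin{description}
\item[FKG.] Increasing events are positively correlated.
\item[CBC.] Imposing $+/-$ on further vertices raises the probability of an
increasing event, and imposing $-/+$ lowers it. In particular, suppose that no
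spin is fixed in $R^\circ$ and that $E$ is an increasing event depending on the
sites of $R$. Then the conditional probability of $E$, given the vertex spins
outside $R^\circ$, lies between $P^{-/+}_{R,g}(E)$ and $P^{+/-}_{R,g}(E)$.
\item[Swap.] Exchanging $\sigma$ and $\sigma'$ on a union of clusters preserves
the product of their weights. This holds because the two configurations agree at
all sites bordering the union.
\end{description}

\begin{lem}\label{lem:coupling}
Under $P^{B,+/-}_{G,g}$, let $\cD_B$ be the union of the clusters meeting $B$.
Let $\hat\sigma$ equal $\sigma'$ on $\cD_B$ and $\sigma$ elsewhere. Then
$\hat\sigma$ has the law of $\sigma'$. Consequently, for every vertex $v$,
\begin{equation}\label{eq:rep}
 \tfrac12\big(\langle\sigma_v\rangle^{B,+}_{G,g}
 -\langle\sigma_v\rangle^{B,-}_{G,g}\big)=P^{B,+/-}_{G,g}(v\lr B).
\end{equation}
\end{lem}

\begin{proof}
Swapping all clusters that avoid $B$ is a measure-preserving involution, and it
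turns $\sigma'$ into $\hat\sigma$. For \eqref{eq:rep}, note that
$\sigma_v-\hat\sigma_v=2\cdot\1_{\{v\in\cD_B\}}$.
\end{proof}

\subsection{Surface tension}

Let $A,B$ be disjoint nonempty vertex sets of a finite $G\subset\Z^2$. Let
$\cZ^{st}$ be the partition function with spins $s$ on $A$ and $t$ on $B$. The
\textbf{surface tension} is
\[
 \tau(A,B)=\frac14\log\frac{\cZ^{++}\cZ^{--}}{\cZ^{+-}\cZ^{-+}} .
\]
Part (i) of the next lemma is from \cite{AHP}, and parts (ii) and (iii) are from
\cite[Section 4.1]{DHX}.

\begin{lem}\label{lem:tension}
The following hold for every real-valued field $g$, with $\tau=\tau(A,B)$.
\begin{enumerate}
\item[(i)] $P^{B,+/-}_{G,g}(A\lr B)\le P^{A\cup B,+/-}_{G,g}(A\lr B)
 =1-e^{-4\tau}\le4\tanh\tau$.
\item[(ii)] Let $a$ be the contracted vertex of $G/A$. The field at $a$ can be
chosen so that
$\frac12(\langle\sigma_a\rangle^{B,+}-\langle\sigma_a\rangle^{B,-})=\tanh\tau$
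in $G/A$.
\item[(iii)] $\tanh\tau\le q(A,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first inequality is CBC. Consider the pairs that equal $+/-$ on
$A\cup B$ and in which $A$ is not connected to $B$. Swapping the clusters that
meet $A$ maps them bijectively, preserving weights, onto all pairs that equal
$-/+$ on $A$ and $+/-$ on $B$. So their probability is
$\cZ^{-+}\cZ^{+-}/(\cZ^{++}\cZ^{--})=e^{-4\tau}$. Also
$1-e^{-4\tau}=4\tanh\tau/(1+\tanh\tau)^2$.

(ii) We have $\langle\sigma_a\rangle^{B,\pm}=\tanh(y+u_\pm)$, where
$e^{2u_\pm}=\cZ^{+\pm}/\cZ^{-\pm}$ and the field at $a$ can give $y$ any real
value. Since $u_+-u_-=2\tau$, the choice $y=-(u_++u_-)/2$ works.

(iii) Apply \eqref{eq:DSS} in $G/A$ with the field from (ii).
\end{proof}

\section{Outline of the proof}\label{sec:outline}

Besides $\bm_n=P^{+/-}_{\Lambda_n,\eps h}(o\lr\partial\Lambda_n)$, the proof
uses two random quantities.

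\begin{defi}
For $n>r\ge1$, let
$\pi(r,n)=P^{+/-}_{\Lambda_n,\eps h}(\Lambda_r\lr\partial\Lambda_n)$. For $r$ a
positive multiple of $8$, let $\aro$ be the event that $\cD$ contains a circuit
in $\Lambda_{2r}\setminus\Lambda_r$ surrounding $\Lambda_r$, and let
$\rho=P^{-/+}_{\Lambda_{3r},\eps h}(\aro)$.
\end{defi}

\subsection{Proof of Theorem~\ref{thm:small}}

The next two statements say that circuits are likely without disorder, and that
a weak field changes little.

\begin{thm}\label{thm:rsw}
There is $c>0$ such that $P^{-/+}_{\Lambda_{3r},0}(\aro)\ge c$ for all positive
multiples $r$ of $8$.
\end{thm}

\begin{prop}\label{prop:stable}
There are absolute constants $c_1,C>0$ with the following property. Let $X$ be
either $\bm_n$, or $\rho$ with $n=3r$, and let $X_0$ be its value at zero field.
If $0<\lambda:=\eps n^{7/8}\le c_1$, then
\[
 \E\big[(X_0/X)^{c_1/\lambda}\big]\le C .
\]
\end{prop}

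\begin{proof}[Proof of Theorem~\ref{thm:small}]
The upper bounds follow from \eqref{eq:DSS}. By Proposition~\ref{prop:stable}
and Markov's inequality,
\[
 \P\big(\bm_N<(1-\theta)m(N,0)\big)\le C(1-\theta)^{c_1/\lambda}
 \le Ce^{-c_1\theta/\lambda}.
\]
By Jensen's inequality,
$m(N,\eps)/m(N,0)\ge C^{-\lambda/c_1}\ge1-c_1^{-1}\lambda\log C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For the rest of this section, $0<\eps\le\eps_0$ and constants may depend on
$\eps_0$. We will prove the two estimates
\begin{align}
 \E\,\bm_N&\le CN^{-1/8}\exp(-c\,\eps^{8/7}N),\label{eq:upper}\\
 \E\,\bm_N^{-1}&\le CN^{1/8}\exp(C\eps^{8/7}N).\label{eq:lower}
\end{align}
They imply Theorem~\ref{thm:main}. Indeed, \eqref{eq:main} follows because
$\E\,\bm_N\ge1/\E\,\bm_N^{-1}$. With $L=\eps^{8/7}N$, Markov's inequality gives
\[
 \P\big(\bm_N>CN^{-1/8}e^{-cL/2}\big)\le e^{-cL/2},\qquad
 \P\big(\bm_N<C^{-1}N^{-1/8}e^{-(C+1)L}\big)\le e^{-L}.
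\]

We first fix the scale $r$. Put $p=2/\eta$, with $\eta$ from \eqref{eq:eta}, and
note that $2p\ge8$.

\begin{cor}\label{cor:scale}
There is a multiple $r$ of $8$ with $c\,\eps^{-8/7}\le r\le C\eps^{-8/7}$ such
that
\[
 \E\,\rho^{-2p}\le C\qquad\text{and}\qquad
 \E\,(n^{1/8}\bm_n)^{-2p}\le C\quad\text{for all }1\le n\le2r .
\]
\end{cor}

\begin{proof}
Take the largest positive multiple $r$ of $8$ with $\eps(3r)^{7/8}\le c_1/(2p)$,
and apply Proposition~\ref{prop:stable}, Theorem~\ref{thm:rsw} and
\eqref{eq:onearm}. If there is no such $r$, then $c\le\eps\le\eps_0$ and we take
$r=8$. In that case the field changes the probability of each pair of
configurations by a factor of at most
$\exp(4\beta\eps\sum_{v\in\Lambda_{24}}|h_v|)$, and all moments of this factor
are bounded.
\end{proof}

The next lemma holds for every $h$ and every positive multiple $r$ of $8$. Let
$\rho_j$ be the analogue of $\rho$ for the box $\Lambda_{3r}((jr,0))$.

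\begin{lem}\label{lem:glue}
For $n\ge3r$ and $N\ge1$,
\begin{equation}\label{eq:glue}
 \bm_n\ge\bm_{2r}\,\rho\,\pi(r,n)\qquad\text{and}\qquad
 \bm_N\ge\bm_{2r}\prod_{j=0}^{\lceil N/r\rceil}\rho_j .
\end{equation}
\end{lem}

\subsubsection{Upper bound}

The upper bound rests on the following finite-size criterion, which is proved in
Section~\ref{sec:criterion}.

\begin{prop}\label{prop:criterion}
With $r$ as in Corollary~\ref{cor:scale}, we have
$\E\,\pi(n,3n)\le C(r/n)^{\eta/2}$ for all $n\ge3r$.
\end{prop}

\begin{proof}[Proof of \eqref{eq:upper}]
Let $n$ be a large constant multiple of $r$ such that
$\E\,\pi(n,3n)\le\delta:=8^{-169}$. If $N<4n$, then \eqref{eq:upper} follows
from $\bm_N\le m(N,0)$. So assume that $k:=\lfloor N/n\rfloor-3\ge1$.

Suppose that $o\lr\partial\Lambda_N$. Round the coordinates along a connecting
path down to multiples of $n$, erase loops, and keep the first $k$ steps. This
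gives a self-avoiding path $x_0=o,x_1,\dots,x_k$ in $n\Z^2$ such that, for every
$i$,
\[
 \Lambda_{3n}(x_i)\subset\Lambda_N\qquad\text{and}\qquad
 \Lambda_n(x_i)\lr\partial\Lambda_{3n}(x_i).
\]
We also have $o\lr\partial\Lambda_{3n}$. There are at most $4^k$ such paths.
From each of them, a greedy choice starting with $x_0$ selects at least
$(k+1)/13^2$ points whose boxes $\Lambda_{3n}(x_i)$ are disjoint. We apply the
Markov property and CBC in these boxes, and use that they carry independent
fields. This gives
\[
 m(N,\eps)\le4^k\,m(3n,\eps)\,\delta^{(k+1)/169-1}\le Cn^{-1/8}2^{-k}
 \le CN^{-1/8}e^{-N/(2n)}.
\]
Since $n\le C\eps^{-8/7}$, this proves \eqref{eq:upper}.
\end{proof}

\subsubsection{Lower bound}

\begin{proof}[Proof of \eqref{eq:lower}]
For $N\le2r$ this is contained in Corollary~\ref{cor:scale}. Let $N>2r$. The
$\rho_j$ whose indices lie in one residue class modulo $6$ are independent. So
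the second inequality in \eqref{eq:glue}, H\"older's inequality with seven
factors, and Corollary~\ref{cor:scale} give
\[
 \E\,\bm_N^{-1}\le\big(\E\,\bm_{2r}^{-7}\big)^{1/7}
 \prod_{j=0}^{\lceil N/r\rceil}\big(\E\,\rho_j^{-7}\big)^{1/7}
 \le Cr^{1/8}e^{CN/r}\le CN^{1/8}\exp(C\eps^{8/7}N).\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:large}
Let $\eps\ge1$ be arbitrary. Use \eqref{eq:glue} with $r=8$, together with the
comparison at the end of the proof of Corollary~\ref{cor:scale}. With absolute
constants, this gives
\[
 \bm_N\ge\exp\Big(-C\eps\sum_{v\in U}(1+|h_v|)\Big)
\]
for a deterministic set $U$ of at most $CN$ vertices. Hence
$\bm_N\ge e^{-C\eps N}$ with probability at least $1/2$. So the upper bounds in
Theorem~\ref{thm:main} cannot hold uniformly as $\eps\to\infty$. On the other
hand, Gaussian concentration gives $\bm_N\ge\exp(-C\eps^{8/7}N)$ outside an event
of probability at most $\exp(-c\,\eps^{2/7}N)\le\exp(-c(\eps^{8/7}N)^{1/4})$.
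Thus both lower bounds of \cite[Theorem 1.1]{DHX} hold for all $\eps$.
\end{rmk}

\subsection{Proof of Proposition~\ref{prop:criterion}}\label{sec:criterion}

We need two more lemmas. The first is the Aizenman--Wehr bound at $T_c$, as in
\cite{DHX}. The second replaces the fractality estimate.

\begin{lem}\label{lem:AW}
For all $\eps>0$ and $n\ge3$, we have $m(n,\eps)\le C/(\eps n)$.
\end{lem}

\begin{lem}\label{lem:telescope}
For all $\eps>0$ and $n\ge2r\ge2$, we have
$\E\,\pi(n,3n)\le C(n/r)^{1-\eta}\,\E\,\pi(r,n)$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Write $\pi=\pi(r,n)$ and $Y=r^{1/8}\bm_{2r}\,\rho$. By
Corollary~\ref{cor:scale} and the Cauchy--Schwarz inequality,
$\E\,Y^{-p}\le C$. By Lemmas~\ref{lem:glue} and~\ref{lem:AW},
\[
 \E[\pi Y]\le r^{1/8}m(n,\eps)\le\frac{Cr^{1/8}}{\eps n}\le\frac{Cr}{n}.
\]
Since $\pi\le1$, H\"older's inequality gives
\[
 \E\,\pi\le\E\,\pi^{\frac p{p+1}}
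 \le\big(\E[\pi Y]\big)^{\frac p{p+1}}\big(\E\,Y^{-p}\big)^{\frac1{p+1}}
 \le C(r/n)^{1-\eta/2}.
\]
Now apply Lemma~\ref{lem:telescope}.
\end{proof}

\section{RSW for disagreement percolation}\label{sec:rsw}

In this section we prove Theorem~\ref{thm:rsw}. The external field is zero
throughout. Put $s=r/8$ and
\[
 R_j=[-(17+j)s,(17+j)s]\times[-js,js]\qquad(1\le j\le4).
\]
Let $S_1,S_2\subset R_1$ be the boxes $\Lambda_s((\pm17s,0))$. It suffices to
prove that
\begin{equation}\label{eq:cross}
 P^{-/+}_{R_4,0}(S_1\lr S_2)\ge c .
\end{equation}
Indeed, a connecting path avoids $\partial R_4$, so it crosses
$[-16s,16s]\times(-4s,4s)$ the long way. Place four translated or rotated copies
of $R_4$ in $\Lambda_{3r}$, centered at $(0,\pm12s)$ and $(\pm12s,0)$. The four
crossings form a circuit as required by $\aro$, and CBC and FKG give the theorem.

\medskip\noindent\textbf{Step 1: reduction to equal boundary conditions.}
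Let $K\subset\cD'$ be the union of the clusters meeting $\partial R_4$. By the
symmetry between the two copies, Lemma~\ref{lem:tension} and \eqref{eq:annulus},
\[
 P^{-/+}_{R_4,0}(K\cap R_3=\emptyset)\ge e^{-4\tau(R_3,\partial R_4)}\ge c .
\]
Reveal $K$ and the values at the sites of $K$ and at the sites bordering it, and
suppose that $K\cap R_3=\emptyset$. The two copies agree at the bordering sites.
So, off $K$, they are conditionally independent with a common law $\nu$. This
law has the FKG property. Given the spins $\xi$ on $\partial R_3$, its
restriction to $R_3$ is the extended measure $\nu^\xi$ with boundary condition
$\xi$. It remains to show that $(\nu\otimes\nu)(S_1\lr S_2)\ge c$ for every such
$\nu$.

\medskip\noindent\textbf{Step 2: a covariance bound.}
We claim that
\begin{equation}\label{eq:cov}
 \Cov_\nu(\sigma_u,\sigma_v)\ge cs^{-1/4}\qquad\text{for }u\in S_1,\ v\in S_2 .
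\end{equation}
The means $\nu^\xi(\sigma_u)$ and $\nu^\xi(\sigma_v)$ increase with $\xi$. By
FKG and the law of total covariance, it is enough to prove \eqref{eq:cov} for
each $\nu^\xi$.

Condition on $\omega$. The conditional mean of $\sigma_u$ is $1$ if a path of
$+1$ sites joins $u$ to $\partial R_3$, is $-1$ if a path of $-1$ sites does,
and is $0$ otherwise. This is an increasing function of the extended
configuration, and the same is true for $v$. Using FKG and the law of total
covariance again, we get
\[
 \Cov_{\nu^\xi}(\sigma_u,\sigma_v)\ge
 \nu^\xi\big(\Cov(\sigma_u,\sigma_v\mid\omega)\big)
 =\nu^\xi\big(u\lrw v,\ \text{and $u$ is not joined to $\partial R_3$ in $\omega$}\big).
\]
The law of $\omega$ is $\phi^{\rm w}_{R_3}$ conditioned on the decreasing event
that no open path joins boundary vertices of opposite signs. By FKG and
\eqref{eq:annulus}, the open cluster of $\partial R_3$ avoids $R_2$ with
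probability at least $c$. Given such a cluster, the remaining edges follow the
free FK measure on a graph containing $R_2$, which dominates $\phi_{R_2}$. Now
\eqref{eq:twopoint} gives \eqref{eq:cov}.

\medskip\noindent\textbf{Step 3: from covariance to connection.}
Let $M_i=\sum_{v\in S_i}\sigma_v$, and let $M_i'$ be the same sum for $\sigma'$.
By \eqref{eq:cov}, $\Cov_\nu(M_1,M_2)\ge cs^{15/4}$. To bound the fourth moment
of $M_i$, condition on the spins on the boundary of the box of radius $2s$
concentric with $S_i$. Then \eqref{eq:ginibre}, the Cauchy--Schwarz inequality
and Lemma~\ref{lem:overlap} with $n=2s$ give
\[
 \nu(M_i^4)\le|S_i|^2\langle Q^4\rangle^{1/2}\le Cs^{15/2}.
\]
Let $F$ be the event that some cluster meets both $S_1$ and $S_2$. Outside $F$,
swapping the clusters that meet $S_1$ changes the sign of $M_1-M_1'$ and leaves
$M_2-M_2'$ unchanged. Therefore, by H\"older's inequality,
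\[
 cs^{15/4}\le2\Cov_\nu(M_1,M_2)
 =(\nu\otimes\nu)\big[(M_1-M_1')(M_2-M_2')\1_F\big]
 \le Cs^{15/4}\,(\nu\otimes\nu)(F)^{1/2}.
\]
So $F$ has probability at least $c$. Under $\nu\otimes\nu$ the sets $\cD$ and
$\cD'$ have the same law, so $(\nu\otimes\nu)(S_1\lr S_2)\ge c/2$. This proves
\eqref{eq:cross}.\qed

\section{Proof ingredients of Theorems~\ref{thm:main} and~\ref{thm:small}}
\label{sec:ingredients}

\subsection{Proof of Proposition~\ref{prop:stable}}

We start with the weak form of the inequality of \cite{PV} that we need.

\begin{lem}\label{lem:convex}
Let $f$ be a convex function of a standard Gaussian vector, and let $d>0$. If
$\P(|f|\ge d)\le\frac14$, then $\E\,e^{-f/(2d)}\le C$ for an absolute constant
$C$.
\end{lem}

\begin{proof}
The Gaussian measure $\gamma$ is log-concave \cite{Pre}: for convex sets $A,B$
and $t\in[0,1]$ we have $\gamma((1-t)A+tB)\ge\gamma(A)^{1-t}\gamma(B)^t$.
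Applied to the sublevel sets of $f$, this shows that $\Phi(x)=\P(f\le x)$ is
log-concave. Since $\Phi(d)\ge\frac34$ and $\Phi(-d)\le\frac14$, it follows that
$\Phi(d-2kd)\le3^{-k}$ for all integers $k\ge0$. Hence
$\E\,e^{-f/(2d)}\le1+\sum_{k\ge0}3^{-k}e^{k+1/2}$, which is finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
We may assume that $\lambda$ is small. In both cases $X$ is the probability of
an event $E$ for two copies on $\Lambda_n$, one with the plus and one with the
minus boundary condition. Let $\langle\cdot\rangle$ denote expectation over any
number of independent zero-field copies, each with one of these two boundary
conditions. Define
\[
 \ell(\sigma)=\prod_{v\in\Lambda_{n-1}}e^{\beta\eps h_v\sigma_v-\beta^2\eps^2/2},
 \qquad Z^\pm=\langle\ell\rangle^\pm_{\Lambda_n,0},\qquad
 W=\langle\1_E\,\ell(\sigma)\ell(\sigma')\rangle .
\]
Then $X=W/(Z^+Z^-)$. For copies $\sigma^1,\dots,\sigma^k$ with overlaps
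$Q_{ij}=\sum_{v\in\Lambda_{n-1}}\sigma^i_v\sigma^j_v$, a Gaussian integral gives
\begin{equation}\label{eq:replica}
 \E\prod_{i=1}^k\ell(\sigma^i)=\exp\Big(\beta^2\eps^2\sum_{i<j}Q_{ij}\Big).
\end{equation}
By spin-flip symmetry, each $|Q_{ij}|$ has the law of $|Q|$ from
Lemma~\ref{lem:overlap}. That lemma gives
$\langle|Q|^j\rangle\le\langle Q^{2j}\rangle^{1/2}\le j!\,(Cn^{7/4})^j$. So, by
convexity of the exponential,
\begin{equation}\label{eq:expmoment}
 \Big\langle\exp\Big(\beta^2\eps^2\sum_{i<j}|Q_{ij}|\Big)\Big\rangle
 \le\big\langle\exp(k^2\beta^2\eps^2|Q|)\big\rangle\le1+Ck^2\lambda^2
 \qquad\text{if }k\lambda\le c .
\end{equation}

We claim that
\begin{equation}\label{eq:L1}
 \E\,|W/X_0-1|\le C\lambda .
\end{equation}
First let $X=\rho$. By \eqref{eq:replica},
\[
 \E(W-X_0)^2=\Big\langle\1_E(\sigma^1,\sigma^2)\1_E(\sigma^3,\sigma^4)
 \Big(e^{\beta^2\eps^2\sum_{i<j\le4}Q_{ij}}-e^{\beta^2\eps^2Q_{12}}
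 -e^{\beta^2\eps^2Q_{34}}+1\Big)\Big\rangle .
\]
Each of the three exponentials differs from $1$ by at most
$\exp(\beta^2\eps^2\sum_{i<j\le4}|Q_{ij}|)-1$. So the right side is at most
$C\lambda^2$ by \eqref{eq:expmoment}. Since $X_0\ge c$ by
Theorem~\ref{thm:rsw}, this proves \eqref{eq:L1}.

Next let $X=\bm_n$, so that $X_0=m(n,0)$. With
$U^\pm=\pm\langle\sigma_o\ell\rangle^\pm_{\Lambda_n,0}$ we have
$W=\frac12(U^+Z^-+U^-Z^+)$. Here $\E Z^\pm=1$ and $\E U^\pm=X_0$. Expanding the
exponential in \eqref{eq:replica} and using Lemma~\ref{lem:overlap}, we get
\[
 \Var Z^\pm=\big\langle e^{\beta^2\eps^2Q}-1\big\rangle\le C\lambda^2,\qquad
 \Var U^\pm=\big\langle\sigma_o\sigma'_o(e^{\beta^2\eps^2Q}-1)\big\rangle
 \le C\lambda^2X_0^2 .
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:L1} in this case too.

The function $f=\log(W/X_0)$ is convex in $h$, because $W$ is a positive
combination of exponentials of linear functions of $h$. By \eqref{eq:L1} and
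Markov's inequality, $\P(|f|\ge d)\le\frac14$ with $d=C\lambda$. So
Lemma~\ref{lem:convex} gives
\[
 \E(X_0/W)^{2c_1/\lambda}\le C
\]
if $c_1$ is small enough. Moreover, \eqref{eq:replica} and \eqref{eq:expmoment},
applied to $2\lceil2c_1/\lambda\rceil$ copies, give
$\E(Z^+Z^-)^{2c_1/\lambda}\le C$ if $c_1$ is small enough and $\lambda\le c_1$.
Since $X_0/X=(X_0/W)Z^+Z^-$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:glue}, \ref{lem:AW} and~\ref{lem:telescope}}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $P=P^{+/-}_{\Lambda_n,\eps h}$ with $n\ge3r$. Let $\aro^*$ be the increasing
event that some circuit as in $\aro$ is connected to $o$ in $\cD$. By CBC,
$P(\aro)\ge\rho$. Condition on the outermost such circuit and on the sites
outside it. Inside it, the pair has the boundary condition $+/-$. By
\eqref{eq:rep} and monotonicity of the boundary influence in the domain, $o$ is
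connected to the circuit with conditional probability at least $\bm_{2r}$. Thus
\[
 P(\aro^*)\ge\bm_{2r}\,\rho .
\]
The events $\aro^*$ and $\{\Lambda_r\lr\partial\Lambda_n\}$ together imply
$o\lr\partial\Lambda_n$. So FKG gives the first inequality in \eqref{eq:glue}.

For the second, let $k=\lceil N/r\rceil$ and $n=(k+3)r$. Intersect $\aro^*$ with
the translates of $\aro$ by $(jr,0)$ for $1\le j\le k$. By FKG and CBC, this
event has probability at least $\bm_{2r}\prod_{j=0}^k\rho_j$. Two consecutive
circuits surround a common point, and each has a vertex outside the box of
radius $2r$ that contains the other. So they intersect. The last circuit leaves
$\Lambda_N$, and therefore $o\lr\partial\Lambda_N$. By CBC, the probability of
this is at most $\bm_N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:AW}]
Let $k=\lfloor n/3\rfloor$, $A=\Lambda_k$ and $B=\partial\Lambda_{2k}$. Let
$H(h)$ be the logarithm of the ratio of the partition functions on
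$\Lambda_{2k}$ with plus and with minus spins on $B$. For $v\in A$,
\[
 \frac{\partial H}{\partial h_v}=\beta\eps\Big(
 \langle\sigma_v\rangle^+_{\Lambda_{2k},\eps h}
 -\langle\sigma_v\rangle^-_{\Lambda_{2k},\eps h}\Big)\ge0 .
\]
Since $\Lambda_{2k}\subset\Lambda_n(v)$, the mean of this derivative is at least
$2\beta\eps\,m(n,\eps)$.

Fix $h$ outside $A$. Being increasing, $H$ lies between its limits as
$h|_A\to-\infty$ and as $h|_A\to+\infty$. These limits are
$\log(\cZ^{-+}/\cZ^{--})$ and $\log(\cZ^{++}/\cZ^{+-})$. They differ by
$4\tau(A,B)$, which is at most $C$ by Lemma~\ref{lem:tension}(iii) and
\eqref{eq:annulus}. So $|H-H_0|\le C$, where $H_0$ is the value of $H$ with
$h|_A$ set to zero. Gaussian integration by parts gives
\[
 2\beta\eps\,|A|\,m(n,\eps)\le\sum_{v\in A}\E\,\frac{\partial H}{\partial h_v}
 =\E\Big[(H-H_0)\sum_{v\in A}h_v\Big]\le C|A|^{1/2}.\qedhere
\]
\end{proof}

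\begin{proof}[Proof of Lemma~\ref{lem:telescope}]
Fix $h$. Let $G=\Lambda_{3n}$, $A=\Lambda_n$, $B=\partial\Lambda_{3n}$ and
$\Gamma=\partial\Lambda_{2n}$. Partition $\Gamma$ into at most $Cn/r$ arcs $I$,
each contained in a box $\Lambda_r(x_I)$ with $x_I\in\Gamma$. The interior of
$\Lambda_n(x_I)$ is disjoint from $A\cup B$.

We work in $G/A$, with the field at the contracted vertex $a$ chosen as in
Lemma~\ref{lem:tension}(ii). Let $f(\xi)$ be the conditional mean of $\sigma_a$
given the spins $\xi$ on $\Gamma$. Since $\Gamma$ separates $a$ from $B$, the
function $f$ does not depend on the boundary condition on $B$. Let $P$ be the
law of the pair on $G/A$ with boundary condition $+/-$ on $B$, and write
$P[\,\cdot\,]$ for its expectation. Let $\hat\sigma$ be as in
Lemma~\ref{lem:coupling}. Then Lemmas~\ref{lem:coupling}
and~\ref{lem:tension} give
\begin{equation}\label{eq:tele}
 \pi(n,3n)\le4\tanh\tau(A,B)
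 =2\,P\big[f(\sigma|_\Gamma)-f(\hat\sigma|_\Gamma)\big].
\end{equation}

Suppose that $\xi$ and $\xi'$ differ only on one arc $I$. As $f$ is increasing,
$|f(\xi)-f(\xi')|$ is largest when they are all plus and all minus on $I$.
Regard their common spins on $\Gamma\setminus I$ as infinite fields. Then
\eqref{eq:DSS} and \eqref{eq:eta} give
\[
 |f(\xi)-f(\xi')|\le2q(I,A)\le2(r/n)^\eta .
\]
Now change $\hat\sigma|_\Gamma$ into $\sigma|_\Gamma$ one arc at a time. Only
the arcs that meet $\cD_B$ need to be changed. So \eqref{eq:tele} yields
\[
 \pi(n,3n)\le4(r/n)^\eta\sum_IP(I\cap\cD_B\neq\emptyset).
\]
If $I$ meets $\cD_B$, then $\Lambda_r(x_I)\lr\partial\Lambda_n(x_I)$. By CBC,
the probability of this event is at most the analogue of $\pi(r,n)$ for the box
$\Lambda_n(x_I)$. That bound does not involve the field at $a$, and it has the
same law as $\pi(r,n)$. Taking the expectation over $h$ completes the proof.
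\end{proof}

\end{document}
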